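\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\UF}{\mathbf{UF}}
\newcommand{\UltSp}{\mathbf{UltSp}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ult}{\rightsquigarrow}
\newcommand{\wh}{\widehat}
\newcommand{\sem}[1]{[\![#1]\!]}
\DeclareMathOperator{\Sh}{Sh}
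\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator*{\colim}{colim}

\title{Toposes with enough points as sober ultraconvergence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A topos with enough points can be rebuilt from the ultraconvergence space, or virtual ultracategory, of its points. We determine which ultraconvergence spaces occur in this way, by axioms that mention only points and ultra-arrows. A space embeds fully faithfully into the points of a topos exactly when it is taut, small-generated, and satisfies an induction principle along ultrapowers of $\N$. It is the whole space of points exactly when, in addition, its ultra-idempotents split. These axioms are independent. The embedding theorem of van Gool--Marquès--Tarantino, Saadia and Hamad thereby becomes a biequivalence with an explicitly axiomatized 2-category. We also prove that the sheaves on any small-generated space form a topos, which supplies the intrinsic size condition asked for by Saadia and Yuksel, and we construct soberification without passing through a topos.
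\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Barr's description of topological spaces by ultrafilter convergence~\cite{barr} has two halves. The first says that a topology is determined by its convergence relation. The second says which relations occur: any relation between points and ultrafilters that satisfies a reflexivity and a transitivity axiom comes from a topology. The second half is what makes convergence a \emph{definition} of topological space. This paper proves the second half for toposes.

The first half is known. Given a point $x$ of a topos $\Ec$, an ultrafilter $\mu$ on a set $I$, and points $(y_i)_{i\in I}$, an \emph{ultra-arrow} $x\ult(y_i)_{i\to\mu}$ is a natural transformation from $x$ to the ultraproduct $\prod_{i\to\mu}y_i$. Ultra-arrows can be composed and reindexed, and this makes the class of points into an \emph{ultraconvergence space} $\pt(\Ec)$. For any such space $X$, write $\Sh(X)$ for the category of continuous maps $X\to\Set$, which is equivalent to that of étale spaces over $X$. The main theorem of van Gool, Marquès and Tarantino~\cite{gmt}, found independently by Saadia~\cite{saadia} and Hamad~\cite{hamad}, states that $\Ec\simeq\Sh(X)$ whenever $X$ is a separating set of points of $\Ec$. Consequently, $\pt$ embeds the 2-category of toposes with enough points into that of ultraconvergence spaces.

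This embedding is far from surjective. To describe its image we use four conditions on a space $X$, which are made precise in Section~\ref{subsec:axioms}.
\begin{itemize}
\item $X$ is \emph{taut} if its ultra-arrows satisfy descent along maps of ultrafilters. This notion is due to Saadia and Yuksel~\cite{sy}.
\item $X$ is \emph{inductive} if an ultra-arrow that depends continuously on a nonstandard natural number $n$, and does not change when $n$ is replaced by $n+1$, does not depend on $n$.
\item $X$ is \emph{small-generated} if the ultra-arrows from a point into any given set of points come, up to reindexing, from a set of generators, and all points are retracts of ultrafamilies drawn from one fixed set.
\item \emph{Ultra-idempotents split} in $X$. When all ultrafilters involved are trivial, this is the usual splitting of idempotents.
\end{itemize}
None of these conditions refers to sheaves or to toposes. We call $X$ \emph{sober} if it satisfies all four.

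\begin{theorem}\label{thm:main}
Let $X$ be an ultraconvergence space.
\begin{enumerate}
\item If $X$ is small-generated, then $\Sh(X)$ is a topos with enough points.
\item $X$ admits a fully faithful continuous map to $\pt(\Ec)$, for some topos $\Ec$, if and only if $X$ is taut, inductive and small-generated. In that case the evaluation map $\eta\colon X\to\pt(\Sh(X))$ is fully faithful.
\item $X$ is equivalent to $\pt(\Ec)$, for some topos $\Ec$, if and only if $X$ is sober. In that case $\eta$ is an equivalence.
\end{enumerate}
\end{theorem}

Thus $\pt$ and $\Sh$ form a biequivalence between toposes with enough points and sober ultraconvergence spaces (Corollary~\ref{cor:duality}), and no axiom can be omitted (Example~\ref{ex:independence}).

The proof follows the classical passage from convergence to neighborhood filters, and from these to an interior operator. The ultra-arrows out of a point $x$ form an algebraic structure $H_x$ that we call an \emph{ultramodule}. We show that an ultramodule is a cofiltered limit of discrete ones precisely when it is taut, inductive and small-generated. This limit presentation plays the role of the neighborhood filter of $x$. We then use composition of ultra-arrows to construct cofree sheaves, which play the role of interiors. The same argument gives a short proof of the reconstruction theorem (Proposition~\ref{prop:reconstruction}).

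\paragraph{Related work.}
The subject begins with the reconstruction theorems of Makkai~\cite{makkai} and Lurie~\cite{lurie} for coherent logic. Lurie also studies when the set-valued maps on an ultracategory form a topos, using accessibility~\cite[\S5.4]{lurie}.

The closest work to ours is that of Saadia and Yuksel~\cite{sy}. They introduce tautness and retracts of ultrafamilies, and they characterize separating classes of points by means of retracts. They also prove that $X$ is a class of points of a topos if and only if $X$ is taut, $\Sh(X)$ is a topos, and sheaves distinguish parallel ultra-arrows. The last two hypotheses concern $\Sh(X)$, so they presuppose a supply of sheaves. Here we construct the sheaves from axioms on $X$. In particular, \cite[\S1]{sy} asks for an intrinsic notion of small generation implying that $\Sh(X)$ is a topos, and part (1) of our theorem provides one. The same paper suggests viewing $\eta$ as a Cauchy completion on points and as a passage to connected components on ultra-arrows. Ultra-idempotents and the induction axiom turn these two pictures into exact conditions. For topological spaces, descriptions of sobriety as a completeness property go back to~\cite{hoffmann,ch}.

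Several of our tools have precedents. The continuous families of Section~\ref{subsec:general} should be compared with the filter-indexed arrows that Saadia and Tarantino~\cite{st} attach to a taut space, and Lemma~\ref{lem:germs} is a relative of Lurie's description of sheaves on a compact Hausdorff space~\cite[\S3.4]{lurie}. Interior comonads are Garner's \emph{ionads}~\cite{ionads}, and formal limits of neighborhoods appear as \emph{halos} in~\cite{fcs}. The proof of Theorem~\ref{thm:prodiscrete} is modeled on the theory of uniformities with a basis of equivalence relations~\cite{rooij}.

\paragraph{Outline.}
Section~\ref{sec:prelim} collects two categorical facts. Section~\ref{sec:spaces} recalls ultraconvergence spaces and states the axioms. Section~\ref{sec:modules} characterizes the prodiscrete ultramodules (Theorem~\ref{thm:prodiscrete}). Section~\ref{sec:sheaves} constructs cofree sheaves and proves part (1) of Theorem~\ref{thm:main}, and Section~\ref{sec:main} proves parts (2) and (3). Section~\ref{sec:conclusion} derives the biequivalence, constructs the soberification, which was left open in~\cite[\S6]{gmt}, and shows that the axioms are independent.

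\section{Category-theoretic preliminaries}\label{sec:prelim}

As in~\cite{gmt}, we work classically, with choice and one universe. Sets are small, and classes may be large. Toposes are Grothendieck toposes, and a point of a topos is identified with its inverse image functor. A class of points is \emph{separating} if its members are jointly conservative.

For each topos $\Ec$ we fix a small dense full subcategory $\mathcal S$ closed under finite limits.

\begin{lemma}\label{lem:basis}
Every point $x$ of $\Ec$ has a \emph{basis}: a diagram $(\phi_p,\ d_{qp}\colon\phi_q\to\phi_p)_{q\le p}$ in $\mathcal S$, indexed by a small cofiltered poset, with compatible elements $v_p\in x(\phi_p)$ that induce an isomorphism $\colim_p\Ec(\phi_p,-)\cong x$. Hence, for every functor $N\colon\Ec\to\Set$, the map $r\mapsto(r(v_p))_p$ is a bijection $\Nat(x,N)\cong\lim_pN(\phi_p)$.
\end{lemma}
\begin{proof}
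Being cocontinuous, $x$ is the left Kan extension of $x|_{\mathcal S}$, so it is the colimit of the functors $\Ec(\phi,-)$ over the category of elements of $x|_{\mathcal S}$. That category is cofiltered, and therefore receives an initial functor from a cofiltered poset~\cite[I.8.1.6]{sga4}. The last claim is the Yoneda lemma.
\end{proof}

\begin{lemma}\label{lem:beck}
Let $U\colon\mathcal A\to\mathcal B$ and $U'\colon\mathcal A'\to\mathcal B$ be conservative, finite-limit-preserving functors between finitely complete categories, with right adjoints $G$ and $G'$. Let $K\colon\mathcal A\to\mathcal A'$ satisfy $U'K=U$. If the canonical map $KG\to G'$ is invertible, then $K$ is an equivalence.
\end{lemma}
\begin{proof}
By Beck's theorem, $U$ and $U'$ are comonadic. The functor $K$ is induced by the comonad morphism $UG=U'KG\to U'G'$, which is invertible.
\end{proof}

\section{Ultraconvergence spaces}\label{sec:spaces}

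\subsection{Ultrafilters and ultrafamilies}

We use the notation of~\cite[\S3]{gmt}. The category $\UF$ has ultrafilters $(I,\mu)$ as objects. An arrow $h\colon\nu\to\mu$ is a function with $h(\nu)=\mu$, taken up to $\nu$-eventual equality. A \emph{$\mu$-family} $y=(y_i)_{i\to\mu}$ is a family defined on a $\mu$-large set, up to eventual equality, and we write $yh$ for $(y_{h(j)})_{j\to\nu}$. The $\mu$-families with $a_i\in A_i$ form the ultraproduct $\prod_{i\to\mu}A_i$.

The \emph{sum} $\sum_{i\to\mu}\nu_i$ of ultrafilters $(J_i,\nu_i)$ consists of the subsets of $\coprod_iJ_i$ whose trace on $J_i$ belongs to $\nu_i$, $\mu$-eventually. Families indexed by it are written $(z_{i,j})_{i\to\mu;j\to\nu_i}$, and are the same as $\mu$-families of $\nu_i$-families. Between sums we have the arrows $h\otimes\id\colon(k,j)\mapsto(h(k),j)$ and $\id\otimes(h_i)\colon(i,k)\mapsto(i,h_i(k))$. We suppress the isomorphisms of $\UF$ given by restriction to a large set and by unitality and associativity of sums.

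\begin{lemma}\label{lem:uf}
\begin{enumerate}
\item Every cospan in $\UF$ can be completed to a commuting square~\cite[Prop.~39]{garner-uf}.
\item For $h\colon\nu\to\mu$, the map $\prod_{i\to\mu}A_i\to\prod_{j\to\nu}A_{h(j)}$ is injective. Its image consists of those $t$ such that $tp=tq$ for all parallel arrows $p,q$ with $hp=hq$~\cite[\S1]{sy}.
\end{enumerate}
\end{lemma}

We regard $\beta S$ as a Stone space. For closed $C\subseteq\beta S$, a subset of $S$ is \emph{$C$-large} if it belongs to every member of $C$. An ultrafilter lies in $C$ if and only if it contains all $C$-large sets. If $C$ is the set of ultrafilters containing a given filter basis, then a set is $C$-large if and only if it includes a member of that basis. The limit of an ultrafamily $(\lambda_k)_{k\to\kappa}$ in $\beta S$ is the image of $\sum_{k\to\kappa}\lambda_k$ under $(k,s)\mapsto s$.

\subsection{Ultraconvergence spaces and ultramodules}

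\begin{definition}[\cite{gmt,saadia}]\label{def:space}
An \emph{ultraconvergence space} is a class $X$ of points with a set of \emph{ultra-arrows} $r\colon x\ult y$ for each point $x$ and each ultrafamily $y=(y_i)_{i\to\mu}$ in $X$. It is equipped with identities $\id_x\colon x\ult(x)_{*\to1}$, reindexings $r[h]\colon x\ult yh$, and composites $(s_i)_{i\to\mu}\cdot r\colon x\ult(z_{i,j})_{i\to\mu;j\to\nu_i}$ of $r$ with ultra-arrows $s_i\colon y_i\ult(z_{i,j})_{j\to\nu_i}$. Reindexing is functorial, composition is unital and associative, and the \emph{left} and \emph{right naturality} laws hold:
\[
(s_{h(k)})_k\cdot r[h]=((s_i)_i\cdot r)[h\otimes\id],\qquad
(s_i[h_i])_i\cdot r=((s_i)_i\cdot r)[\id\otimes(h_i)].
\]
\end{definition}

A \emph{continuous map} acts on points and ultra-arrows and preserves the three operations. It is \emph{fully faithful} if it is bijective on each set of ultra-arrows. A morphism $f\Rightarrow f'$ of continuous maps is a family $\alpha_x\colon f(x)\ult(f'(x))_{*\to1}$ with $f'(r)\cdot\alpha_x=(\alpha_{y_i})_i\cdot f(r)$. This defines the 2-category $\UltSp$. A \emph{subspace} is a subclass with all ultra-arrows between its points. A space is \emph{small} if its points form a set.

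In the space $\Set$, an ultra-arrow $A\ult(B_i)_{i\to\mu}$ is a function $A\to\prod_{i\to\mu}B_i$, and the operations of $\pt(\Ec)$ are computed objectwise in $\Set$. The objects of $\Sh(X)=\UltSp(X,\Set)$ are called \emph{sheaves}. By~\cite[\S4.3]{gmt}, $\Sh(X)$ is an infinitary pretopos, and the forgetful functor $U\colon\Sh(X)\to\Set^X$ is a conservative morphism of infinitary pretoposes. So, if $\Sh(X)$ is a topos, the formulas $\eta(x)(F)=F(x)$ and $\eta(r)_F=F(r)$ define a continuous map $\eta\colon X\to\pt(\Sh(X))$.

We now isolate the structure carried by the ultra-arrows out of a single point.

\begin{definition}
An \emph{ultramodule} $P$ over a set $X$ consists of a set $P(y)$ for each ultrafamily $y$ in $X$, functorial reindexing maps $P(y)\to P(yh)$, $r\mapsto r[h]$, and \emph{sums}
\[
\textstyle\sum_{i\to\mu}r_i\in P\big((y_{i,j})_{i\to\mu;j\to\nu_i}\big)
\quad\text{of $\mu$-families}\quad r_i\in P\big((y_{i,j})_{j\to\nu_i}\big).
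\]
Sums are required to be unital ($\sum_{*\to1}r=r$) and associative, and to satisfy
\[
\textstyle\sum_kr_{h(k)}=(\sum_ir_i)[h\otimes\id],\qquad
\sum_ir_i[h_i]=(\sum_ir_i)[\id\otimes(h_i)].
\]
A \emph{morphism} of ultramodules preserves reindexings and sums.
\end{definition}

Limits of ultramodules are computed pointwise. The axioms imply, for $r\in P((y_i)_{i\to\mu})$ and an ultrafamily of arrows $h_m\colon\kappa_m\to\mu$, that
\begin{equation}\label{eq:const}
\textstyle\sum_mr[h_m]=r[h],\qquad\text{where }h(m,k)=h_m(k).
\end{equation}

\begin{constr}
We identify $A\in\Set^X$ with a set over $X$. The \emph{discrete} ultramodule $\wh A$ is given by $\wh A(y)=\prod_{i\to\mu}A_{y_i}$. Its sums are the identifications of iterated ultraproducts.
\end{constr}

\begin{constr}
For a point $x$ of an ultraconvergence space, let $\delta_\mu\colon x\ult(x)_{i\to\mu}$ be the reindexing of $\id_x$. For ultra-arrows $r_i$ out of $x$, put $\sum_{i\to\mu}r_i=(r_i)_{i\to\mu}\cdot\delta_\mu$. Right naturality gives $(\delta_{\kappa_i})_i\cdot r=r[\pr]$, where $\pr\colon\sum_{i\to\mu}\kappa_i\to\mu$ is the projection. Together with associativity, this yields
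\begin{align}
\textstyle(s_{k,i})_{k,i}\cdot\sum_kr_k&=\textstyle\sum_k\big((s_{k,i})_i\cdot r_k\big),\label{eq:left}\\
\textstyle\big(\sum_{k\to\kappa_i}s_{i,k}\big)_{i\to\mu}\cdot r&=(s_{i,k})_{i\to\mu;k\to\kappa_i}\cdot r[\pr].\label{eq:right}
\end{align}
Taking $r=\delta_\mu$ in~\eqref{eq:right} shows that sums are associative. The other ultramodule laws are instances of the unit and naturality laws. So, for each small subspace $Y$ containing $x$, the ultra-arrows from $x$ to ultrafamilies in $Y$ form an ultramodule $H^Y_x$ over $Y$. We write $H_x$ when $Y$ is the whole space.
\end{constr}

\subsection{The axioms}\label{subsec:axioms}

\paragraph{Axioms on ultra-arrows.}

\begin{definition}\label{def:axioms}
Let $P$ be an ultramodule.
\begin{enumerate}
\item $P$ is \emph{taut} if the following holds for every $h\colon\nu\to\mu$, every $\mu$-family $y$ and every $t\in P(yh)$: if $t[p]=t[q]$ whenever $hp=hq$, then $t=r[h]$ for a unique $r\in P(y)$.
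\item A \emph{hypersequence} in $P$ over a $\mu$-family $y$ assigns an element $f(h,n)\in P(yh)$ to each arrow $h\colon\kappa\to\mu$ and each $\kappa$-family $n$ of natural numbers, in such a way that
\[
\textstyle f(h,n)[g]=f(hg,ng)\qquad\text{and}\qquad\sum_mf(h_m,n_m)=f(h,n),
\]
where, in the second equation, $h(m,k)=h_m(k)$ and $n(m,k)=n_m(k)$. We say that $P$ is \emph{inductive} if every hypersequence with $f(h,n+1)=f(h,n)$ for all $(h,n)$ satisfies $f(\id_\mu,n)=f(\id_\mu,0)$ for all $n\in\N^\mu$.
\item $P$ is \emph{small-generated} if it has a set of elements, called \emph{generators}, such that every element of $P$ has a reindexing that is also a reindexing of a generator.
\end{enumerate}
An ultraconvergence space is \emph{taut}, or \emph{inductive}, if all the ultramodules $H^Y_x$ are.
\end{definition}

In a taut ultramodule all reindexing maps are injective. We will use this constantly.

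\paragraph{Axioms on points.}

Following~\cite{sy}, a point $z$ is a \emph{retract} of an ultrafamily $(x_p)_{p\to\mu}$ if there are ultra-arrows
\[
\rho\colon z\ult(x_p)_{p\to\mu}\quad\text{and}\quad\sigma_p\colon x_p\ult(z)_{j\to\nu_p}
\qquad\text{with}\qquad(\sigma_p)_{p\to\mu}\cdot\rho=\delta.
\]
A subspace $X_0$ is \emph{subdense} if every point is a retract of an ultrafamily in $X_0$.

\begin{definition}
An ultraconvergence space is \emph{small-generated} if
\begin{itemize}
\item[(G1)] all the ultramodules $H^Y_x$ are small-generated, and
\item[(G2)] it has a small subdense subspace.
\end{itemize}
\end{definition}

For a small space, (G2) is automatic, and (G1) need only be checked for the ultramodules $H_x$.

\begin{definition}
An \emph{ultra-idempotent} on $(x_p)_{p\to\mu}$ is a $\mu$-family of ultra-arrows $e_p\colon x_p\ult(x_q)_{j\to\nu_p;q\to\mu}$ such that, $\mu$-eventually in $p$,
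\[
(e_q)_{j\to\nu_p;q\to\mu}\cdot e_p=e_p[\pi],\qquad\text{where }\pi(j,q,j',q')=(j,q').
\]
It \emph{splits} if there is a retract $(z,\rho,(\sigma_p))$ of $(x_p)_{p\to\mu}$ such that $e_p=(\rho)_{j\to\nu_p}\cdot\sigma_p$ eventually.
\end{definition}

Every retract defines an ultra-idempotent by this last formula. Indeed, $(e_q)_q\cdot\rho=(\rho)\cdot\delta$ is, by~\eqref{eq:const}, the reindexing of $\rho$ along the last projection. Composing with $\sigma_p$ gives the required equation.

Given an ultra-idempotent $e$ and a sheaf $F$, put $M=\prod_{p\to\mu}F(x_p)$. There are two maps $M\rightrightarrows\prod_{p\to\mu}M^{\nu_p}$: one sends $a$ to $(F(e_p)(a_p))_p$, and the other sends $a$ to the constant family at $a$. We write $\Fix_e(F)\subseteq M$ for their equalizer.

\begin{lemma}\label{lem:fix}
If $(z,\rho,(\sigma_p))$ splits $e$, then $F(\rho)$ is a bijection $F(z)\cong\Fix_e(F)$, natural in $F$.
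\end{lemma}
\begin{proof}
The composite $(\prod_pF(\sigma_p))\circ F(\rho)$ sends each element to the constant family at that element. Hence $F(\rho)$ is injective and, since $F(e_p)=F(\rho)^{\nu_p}\circ F(\sigma_p)$, it lands in $\Fix_e(F)$. Conversely, let $a\in\Fix_e(F)$. For some $p$, the family $F(\rho)^{\nu_p}(F(\sigma_p)(a_p))$ is constant at $a$, so $a$ is in the image of $F(\rho)$.
\end{proof}

\section{Ultramodules}\label{sec:modules}

In this section $X$ is a fixed set, and all ultramodules are over $X$.

\subsection{General properties of ultramodules}\label{subsec:general}

Let $S$ be a set over $X$. An ultrafilter $\lambda$ on $S$ gives an ultrafamily in $X$, which we also denote by $\lambda$, and a tautological element $\iota_\lambda=(s)_{s\to\lambda}$ of $\wh S(\lambda)$. Each $\mu$-indexed element $a$ of $\wh S$ is an arrow $\mu\to a(\mu)$ of $\UF$, and $a=\iota_{a(\mu)}[a]$. If $\lambda$ is the limit of $(\lambda_k)_{k\to\kappa}$ and $u(k,s)=s$, then
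\begin{equation}\label{eq:iota}
\textstyle\sum_{k\to\kappa}\iota_{\lambda_k}=\iota_\lambda[u].
\end{equation}
For closed $C\subseteq\beta S$, the elements $a$ with $a(\mu)\in C$ therefore form a sub-ultramodule $\wh C\subseteq\wh S$. A morphism $f\colon\wh C\to P$ amounts to a \emph{continuous family}, meaning elements $r_\lambda\in P(\lambda)$, for $\lambda\in C$, such that $\sum_kr_{\lambda_k}=r_\lambda[u]$ in the situation of~\eqref{eq:iota}. The correspondence is given by $r_\lambda=f(\iota_\lambda)$ and $f(a)=r_{a(\mu)}[a]$.

For instance, let $(y_i)_{i\to\mu}$ be an ultrafamily, and let $\Lambda\subseteq\beta(I\times\N)$ be the set of ultrafilters projecting to $\mu$. A hypersequence over $(y_i)_{i\to\mu}$ is exactly a morphism out of $\wh\Lambda$.

\begin{lemma}\label{lem:closed}
Let $Q\subseteq\wh S$ be a sub-ultramodule such that $a[h]\in Q$ implies $a\in Q$. Then $Q=\wh C$ for a closed set $C\subseteq\beta S$.
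\end{lemma}
\begin{proof}
Let $C=\{\lambda\mid\iota_\lambda\in Q\}$. Then $a\in Q$ if and only if $a(\mu)\in C$. By~\eqref{eq:iota}, $C$ is closed under limits of ultrafamilies.
\end{proof}

\begin{lemma}\label{lem:germs}
Every morphism $f\colon\wh C\to\wh A$ is induced by a map $g\colon B\to A$ over $X$, defined on a $C$-large set $B$. Two such maps induce the same morphism if and only if they agree on a $C$-large set.
\end{lemma}
\begin{proof}
For a partial map $g\colon S\rightharpoonup A$ over $X$, let $O_g$ be the set of $\lambda\in C$ that contain the domain of $g$ and satisfy $f(\iota_\lambda)=(g(s))_{s\to\lambda}$. These sets cover $C$. They are also open in $C$. Indeed, if $\lambda\in O_g$ is the limit of a family $(\lambda_k)_{k\to\kappa}$ in $C$, then
\[
(f(\iota_{\lambda_k}))_{k\to\kappa}=f(\iota_\lambda)[u]=(g(s))_{k\to\kappa;s\to\lambda_k},
\]
so $\lambda_k\in O_g$ eventually.

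By compactness, there are partial maps $g_1,\dots,g_n$ and disjoint sets $B_m\subseteq\operatorname{dom}g_m$ such that $\bigcup_mB_m$ is $C$-large and every $\lambda\in C$ containing $B_m$ lies in $O_{g_m}$. The union of the maps $g_m|_{B_m}$ induces $f$. The second claim follows by evaluating at each $\iota_\lambda$.
\end{proof}

A morphism $f\colon P'\to P$ is a \emph{cover} if every element of $P$ has a reindexing in the image of $f$.

\begin{lemma}\label{lem:descent}
Let $f\colon P'\to P$ be a cover, and let $g\colon P'\to Q$ be a morphism to a taut ultramodule that is constant on the fibers of $f$. Then $g=\bar gf$ for a unique morphism $\bar g\colon P\to Q$.
\end{lemma}
\begin{proof}
Given $r$ in $P$, choose $h$ and $a$ with $r[h]=f(a)$. If $hp=hq$, then $f(a[p])=f(a[q])$, so $g(a)[p]=g(a)[q]$. Hence $g(a)=\bar g(r)[h]$ for a unique element $\bar g(r)$. This definition is forced, which gives uniqueness.

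Suppose that also $r[h']=f(a')$, and choose $p,p'$ with $hp=h'p'$ by Lemma~\ref{lem:uf}. Then $f(a[p])=f(a'[p'])$, so $\bar g(r)[h'][p']=g(a)[p]=g(a')[p']$. Thus $\bar g(r)[h']=g(a')$ \emph{whenever} $r[h']=f(a')$. Since reindexing in $Q$ is injective, it follows that $\bar g$ preserves reindexings. Finally, if $r_i[h_i]=f(a_i)$, then $\bar g(\sum_ir_i)$ and $\sum_i\bar g(r_i)$ both become $g(\sum_ia_i)$ after reindexing along $\id\otimes(h_i)$. So $\bar g$ preserves sums.
\end{proof}

\begin{constr}\label{con:free}
Let $(r_l)_{l\in L}$ be a set of generators of $P$, with $r_l$ indexed by $(J_l,\nu_l)$. The targets of the $r_l$ make $S=\coprod_lJ_l$ a set over $X$. The map $\beta L\to\beta S$ given by $\theta\mapsto\sum_{l\to\theta}\nu_l$ is continuous and injective. Let $C$ be its image. For $\theta$ the limit of $(\theta_m)_m$ and $u(m,l)=l$, we have
\[
\textstyle\sum_m\sum_{l\to\theta_m}r_l=(\sum_{l\to\theta}r_l)[u\otimes\id].
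\]
So the elements $\sum_{l\to\theta}r_l$ form a continuous family. The resulting morphism $\wh C\to P$ has every generator in its image, and is therefore a cover. We call it the \emph{free cover} on $(r_l)_{l\in L}$.
\end{constr}

Conversely, if $f\colon\wh C\to P$ is any cover, then the elements $f(\iota_\lambda)$ generate $P$. So $P$ is small-generated if and only if it is covered by some $\wh C$.

\subsection{Prodiscrete ultramodules}

An ultramodule is \emph{prodiscrete} if it is isomorphic to $\lim_p\wh{A_p}$ for a diagram $(A_p)$ in $\Set^X$ indexed by a small cofiltered poset.

Such diagrams can be presented by \emph{partial equivalence relations}, that is, symmetric and transitive relations. A monotone family of partial equivalence relations $E_p\subseteq S\times_XS$, with domains $S_p$, gives the diagram $A_p=S_p/E_p$. Every diagram $(A_p)$ arises in this way: take $S=\coprod_pA_p$, and let $E_p$ relate two elements of $\coprod_{q\le p}A_q$ when they have the same image in $A_p$.

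\begin{proposition}\label{prop:presentation}
With this notation, let $P=\lim_p\wh{A_p}$, and let $C\subseteq\beta S$ be the set of ultrafilters containing every $S_p$.
\begin{enumerate}
\item The quotient maps induce a cover $\pi\colon\wh C\to P$, and $\pi(a)=\pi(b)$ if and only if, for each $p$, the pair $(a,b)$ is eventually in $E_p$.
\item For every $A\in\Set^X$, the map $\colim_p\Hom(A_p,A)\to\Hom(P,\wh A)$ is a bijection.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The description of the fibers is immediate. Let $r=(r_p)_p$ be an element of $P$ indexed by $(I,\mu)$. Represent $r_p$ by a map $a_p\colon I_p\to S_p$ with $I_p\in\mu$. For each $p$ and each $B\in\mu$, consider the set
\[
\{(i,q)\mid q\le p,\ i\in B\cap I_p\cap I_q,\ (a_q(i),a_p(i))\in E_p\}.
\]
Finitely many of these sets always meet: fix $q$ below the relevant indices $p$, and use that the $r_p$ are compatible. Let $\xi$ be an ultrafilter containing them all. Then $h(i,q)=i$ is an arrow $\xi\to\mu$, the family $a=(a_q(i))_{(i,q)\to\xi}$ lies in $\wh C$, and $\pi(a)=r[h]$.

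(2) Let $f\colon P\to\wh A$. By Lemma~\ref{lem:germs}, $f\pi$ is induced by a map $g\colon S_p\to A$ for some $p$. We claim that $g$ is constant on $E_q$-classes for some $q\le p$. Otherwise, the sets $\{(s,s')\in E_q\mid g(s)\ne g(s')\}$, for $q\le p$, form a proper filter basis. An ultrafilter containing them gives $a,b\in\wh C$ with $\pi(a)=\pi(b)$ but $f\pi(a)\ne f\pi(b)$, which is absurd. So $g$ induces a map $A_q\to A$. This map induces $f$, because $\pi$ is a cover and reindexing in $\wh A$ is injective.

For injectivity, suppose that two maps $A_p\to A$ induce the same morphism. By Lemma~\ref{lem:germs}, their composites with $S_p\to A_p$ agree on some $S_q$ with $q\le p$. So the two maps agree after composition with $A_q\to A_p$.
\end{proof}

\begin{theorem}\label{thm:prodiscrete}
An ultramodule is prodiscrete if and only if it is taut, inductive and small-generated.
\end{theorem}
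\begin{proof}
A prodiscrete ultramodule is small-generated by Proposition~\ref{prop:presentation}. Tautness and inductivity pass to limits, so it suffices to check them for $\wh A$. Tautness is Lemma~\ref{lem:uf}(2). By Lemma~\ref{lem:germs}, a hypersequence in $\wh A$ is induced by a map $g\colon B\times\N\to A$ with $B\in\mu$. If the hypersequence is invariant under $n\mapsto n+1$, then by the same lemma $g(i,k+1)=g(i,k)$ on $B'\times\N$ for some $B'\in\mu$. Ordinary induction gives $g(i,k)=g(i,0)$ on $B'\times\N$, as required.

Conversely, let $P$ be taut, inductive and small-generated. Choose a cover $f\colon\wh C\to P$ with $C\subseteq\beta S$. Its kernel
\[
R=\{(a,b)\mid a,b\in\wh C,\ f(a)=f(b)\}\subseteq\wh{S\times_XS}
\]
satisfies the hypothesis of Lemma~\ref{lem:closed}, since reindexing in $P$ is injective. So there is a possibly improper filter $\mathcal R$ on $S\times_XS$ such that $(a,b)\in R$ if and only if $(a,b)$ is eventually in each $W\in\mathcal R$. As $R$ is symmetric, the symmetric members of $\mathcal R$ form a basis $I$ of $\mathcal R$.

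We claim that each $V\in\mathcal R$ includes the transitive closure of some $W\in I$. Suppose not. For each $W\in I$, choose $s^W_0,\dots,s^W_{n_W}$, with $n_W\ge1$, such that
\[
(s^W_k,s^W_{k+1})\in W\ \text{ for }k<n_W,\qquad(s^W_0,s^W_{n_W})\notin V.
\]
All these elements lie over one point $y_W\in X$. By alternating between the last two terms, extend the sequence so that $(s^W_k,s^W_{k+1})\in W$ for all $k\in\N$. Let $\mu$ be an ultrafilter on $I$ containing all principal down-sets. For an arrow $h\colon\kappa\to\mu$ and $n\in\N^\kappa$, put
\[
c(h,n)=\big(s^{h(k)}_{n(k)}\big)_{k\to\kappa}.
\]
For each $W\in I$ we have $h(k)\subseteq W$ eventually, so $(c(h,n),c(h,n+1))\in R$. In particular $c(h,n)\in\wh C$, and $fc$ is a hypersequence over $(y_W)_{W\to\mu}$ that is invariant under $n\mapsto n+1$. Since $P$ is inductive, $(c(\id,0),c(\id,(n_W)_W))\in R$. Hence $(s^W_0,s^W_{n_W})\in V$ eventually, a contradiction.

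The transitive closure of a symmetric relation is a partial equivalence relation. By the claim, the partial equivalence relations in $\mathcal R$ therefore form a basis of $\mathcal R$. Apply Proposition~\ref{prop:presentation} to this basis. The closed set occurring there is $C$, because $a\in\wh C$ if and only if $(a,a)\in R$. We obtain a cover $\pi\colon\wh C\to P'$, with $P'$ prodiscrete, whose kernel is also $R$. Both $P$ and $P'$ are taut, so Lemma~\ref{lem:descent} gives mutually inverse morphisms between them.
\end{proof}

\section{Sheaves on a small-generated space}\label{sec:sheaves}

This section proves part (1) of Theorem~\ref{thm:main}. The space is not assumed to be taut or inductive.

\subsection{Cofree sheaves}

Throughout this subsection, $X$ is a small, small-generated space. For $A\in\Set^X$ and $x\in X$, put
\[
G(A)(x)=\Hom(H_x,\wh A).
\]
This is a set, by Construction~\ref{con:free} and Lemmas~\ref{lem:germs} and~\ref{lem:descent}. Its elements should be thought of as germs at $x$ of arbitrary sections of $A$. The key point is that a germ at $x$ determines germs at nearby points.

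\begin{lemma}\label{lem:spread}
Let $a\in G(A)(x)$ and $r\colon x\ult(y_i)_{i\to\mu}$. There is a $\mu$-family of elements $a_i\in G(A)(y_i)$ such that
\begin{equation}\label{eq:spread}
a\big((s_k)_{k\to\kappa}\cdot r[h]\big)=\big(a_{h(k)}(s_k)\big)_{k\to\kappa}
\end{equation}
for every $h\colon\kappa\to\mu$ and every $\kappa$-family $s_k\in H_{y_{h(k)}}$. It is uniquely determined by the case $h=\id$.
\end{lemma}
\begin{proof}
If $a_i\ne a_i'$ eventually, we can choose $s_i$ with $a_i(s_i)\ne a_i'(s_i)$ eventually. This gives uniqueness.

For existence, choose generators $(w_l)_{l\in L_i}$ of each $H_{y_i}$, with $w_l$ indexed by $\nu_l$. Let $f_i\colon\wh{C_i}\to H_{y_i}$ be the free covers, with $C_i\subseteq\beta S_i$. Put $L=\coprod_iL_i$ and $S=\coprod_iS_i$, and let $p\colon L\to I$ be the projection. The set
\[
\textstyle C=\{\sum_{l\to\theta}\nu_l\mid\theta\in\beta L,\ p(\theta)=\mu\}
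\]
is closed in $\beta S$. For $\theta$ with $p(\theta)=\mu$, define
\[
t_\theta=(w_l)_{l\to\theta}\cdot r[p]\in H_x.
\]
These elements form a continuous family. Indeed, if $\theta$ is the limit of $(\theta_m)_m$ and $u(m,l)=l$, then~\eqref{eq:left}, \eqref{eq:const} and left naturality give
\[
\textstyle\sum_mt_{\theta_m}=(w_l)_{m,l}\cdot r[pu]=t_\theta[u\otimes\id].
\]
Let $t\colon\wh C\to H_x$ be the corresponding morphism.

We claim that, for every $h\colon\kappa\to\mu$ and every $\kappa$-family $b_k\in\wh{C_{h(k)}}$,
\begin{equation}\label{eq:t}
\textstyle\sum_kb_k\in\wh C\qquad\text{and}\qquad t(\sum_kb_k)=\big(f_{h(k)}(b_k)\big)_{k\to\kappa}\cdot r[h].
\end{equation}
By right naturality, we may assume that $b_k$ is the tautological element of $\sum_{l\to\theta_k}\nu_l$, with $\theta_k\in\beta L_{h(k)}$. Let $\theta\in\beta L$ be the limit of $(\theta_k)_{k\to\kappa}$, and let $u(k,l)=l$. Then $pu=h\circ\pr$, so $p(\theta)=\mu$. Moreover $\sum_kb_k$ is the tautological element of $\sum_{l\to\theta}\nu_l$, reindexed along $u\otimes\id$. So it lies in $\wh C$, and by left naturality and~\eqref{eq:right} its image under $t$ is
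\[
\textstyle t_\theta[u\otimes\id]=(w_l)_{k,l}\cdot r[h][\pr]=\big(\sum_{l\to\theta_k}w_l\big)_k\cdot r[h].
\]
This proves~\eqref{eq:t}.

By Lemma~\ref{lem:germs}, the morphism $at\colon\wh C\to\wh A$ is induced by a map $g$ defined on a $C$-large set $B$. The following two statements hold $\mu$-eventually.
\begin{itemize}
\item \emph{$B\cap S_i$ is $C_i$-large}, so that $g$ induces a morphism $g_i\colon\wh{C_i}\to\wh A$. Otherwise, choose elements $b_i\in\wh{C_i}$ that are eventually outside $B$. Their sum lies in $\wh C$ and is eventually outside $B$, which is impossible.
\item \emph{$g_i$ is constant on the fibers of $f_i$.} Otherwise, choose $b_i,b_i'$ with $f_i(b_i)=f_i(b_i')$ and $g_i(b_i)\ne g_i(b_i')$. By~\eqref{eq:t}, the sums $\sum_ib_i$ and $\sum_ib'_i$ have the same image under $t$. Yet they have different images under $at$.
\end{itemize}
By Lemma~\ref{lem:descent}, we have $g_i=a_if_i$ for some $a_i\in G(A)(y_i)$.

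It remains to check~\eqref{eq:spread}. Choose $h_k'$ and $b_k$ with $s_k[h'_k]=f_{h(k)}(b_k)$. After reindexing along $\id\otimes(h'_k)$, the left side becomes $at(\sum_kb_k)$ and the right side becomes $(g_{h(k)}(b_k))_k$. These are equal, and reindexing in $\wh A$ is injective.
\end{proof}

\begin{proposition}\label{prop:cofree}
Setting $G(A)(r)(a)=(a_i)_{i\to\mu}$ makes $G(A)$ a sheaf. The functor $G$ is right adjoint to $U\colon\Sh(X)\to\Set^X$, with counit $\epsilon(a)=a(\id_x)$. The transpose of $g\colon U(F)\to A$ sends $v\in F(x)$ to the morphism $r\mapsto g(F(r)(v))$.
\end{proposition}
\begin{proof}
We use the uniqueness in Lemma~\ref{lem:spread} three times. Identities are preserved since $(s)\cdot\id_x=s$. Reindexings are preserved since~\eqref{eq:spread} holds for all $h$. For composites, write $G(A)(s_i)(a_i)=(a_{i,j})_j$. For any ultra-arrows $t_{i,j}$ we have
\[
a\big((t_{i,j})_{i,j}\cdot((s_i)_i\cdot r)\big)=\big(a_i((t_{i,j})_j\cdot s_i)\big)_i=\big(a_{i,j}(t_{i,j})\big)_{i,j},
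\]
so $G(A)((s_i)_i\cdot r)(a)=(a_{i,j})_{i,j}$.

Given $g\colon U(F)\to A$, define $\tilde g(v)(r)=g(F(r)(v))$, with $g$ applied entrywise. Since $F$ is continuous, $\tilde g(v)$ preserves reindexings and sums. If $F(r)(v)=(v_i)_i$, then $\tilde g(v)((s_i)_i\cdot r)=(\tilde g(v_i)(s_i))_i$. So $\tilde g\colon F\to G(A)$ is a morphism of sheaves, and clearly $\epsilon\tilde g=g$.

Conversely, taking $s_i=\id_{y_i}$ in~\eqref{eq:spread} gives
\begin{equation}\label{eq:counit}
a(r)=(\epsilon(a_i))_{i\to\mu}.
\end{equation}
Hence any morphism $\alpha\colon F\to G(A)$ with $\epsilon\alpha=g$ satisfies $\alpha(v)(r)=(\epsilon\alpha(v_i))_i=\tilde g(v)(r)$.
\end{proof}

\begin{corollary}\label{cor:smalltopos}
$\Sh(X)$ is a topos.
\end{corollary}
\begin{proof}
By Giraud's theorem it suffices to find a generating set. Choose covers $\wh{C_x}\to H_x$ with $C_x\subseteq\beta S_x$, and an infinite cardinal $\gamma$ bounding all $|S_x|$. Let $F$ be a sheaf and $v\in F(x)$. Apply Lemma~\ref{lem:germs} to the composite of the cover with the morphism $r\mapsto F(r)(v)$. This gives a subset $B_v\subseteq U(F)$, of size at most $\gamma$, such that $F(r)(v)$ is eventually in $B_v$ for every $r$ out of $x$. Closing $\{v\}$ under $v'\mapsto B_{v'}$ produces a subsheaf of size at most $\gamma$ containing $v$.

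So the sheaves of size at most $\gamma$ generate. Up to isomorphism they form a set, because a sheaf structure on $A$ is determined by the function $A\to UG(A)$ underlying the unit.
\end{proof}

\subsection{Large spaces}

\begin{proposition}\label{prop:restrict}
Let $X$ be a small-generated space and $X_0$ a small subdense subspace. Then restriction $\Sh(X)\to\Sh(X_0)$ is an equivalence.
\end{proposition}
\begin{proof}
Suppose first that $X$ is small. By Lemma~\ref{lem:fix}, the functor $\Sh(X)\to\Set^{X_0}$ is conservative. Its right adjoint sends $A$ to $G(A^+)$, where $A^+$ extends $A$ by singletons. Let $G_0$ be the cofree sheaf functor of $X_0$. By~\eqref{eq:counit}, the canonical map $G(A^+)|_{X_0}\to G_0(A)$ is given at $x\in X_0$ by restriction:
\[
\Hom(H^X_x,\wh{A^+})\to\Hom(H^{X_0}_x,\wh A).
\]
Every ultrafamily lies eventually in $X_0$ or eventually outside it, and $\wh{A^+}$ is a singleton at ultrafamilies of the second kind. The kind of an element is unchanged by reindexing, and a sum has the kind that its summands eventually have. So the restriction map is bijective, and Lemma~\ref{lem:beck} applies.

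Now let $X$ be arbitrary. By the first case, $\Sh(Y)\to\Sh(X_0)$ is an equivalence for every small $Y\supseteq X_0$. Each ultra-arrow, and each instance of the axioms for sheaves and their morphisms, involves only a set of points. So a morphism between the restrictions of two sheaves extends uniquely to each $Y$, and hence to $X$.

Finally, a sheaf $F$ on $X_0$ has an extension $F_Y$ to each $Y$, unique up to a unique isomorphism over $F$. Put $\bar F(z)=F_{X_0\cup\{z\}}(z)$. The unique isomorphisms identify $\bar F|_Y$ with $U(F_Y)$, compatibly with inclusions. Transporting the action of ultra-arrows along them makes $\bar F$ a sheaf on $X$ extending $F$.
\end{proof}

Together with Corollary~\ref{cor:smalltopos}, this shows that $\Sh(X)$ is a topos for every small-generated $X$. The points $\eta(x)$, for $x\in X_0$, are separating. This proves Theorem~\ref{thm:main}(1).

\section{The space of points of a topos}\label{sec:main}

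\paragraph{Proof outline.}
Part (2) of Theorem~\ref{thm:main} is the conjunction of Propositions~\ref{prop:necessary} and~\ref{prop:ff}. For part (3), we show that ultra-idempotents split in $\pt(\Ec)$ (Proposition~\ref{prop:split}), and that every point of $\Sh(X)$ splits an ultra-idempotent coming from $X$.

\subsection{Full faithfulness}

The next lemma is a variant of the theorem of~\cite{sy} that separating classes are subdense. Its proof uses the construction of ultra-arrows from a basis in~\cite[\S5.1]{gmt}.

\begin{lemma}\label{lem:subdense}
Let $X_0\subseteq X$ be classes of points of $\Ec$. Suppose that, for every $\phi\in\mathcal S$ and every subobject $\psi\subseteq\phi$, if $z(\psi)\ne z(\phi)$ for some $z\in X$, then $x(\psi)\ne x(\phi)$ for some $x\in X_0$. Then $X_0$ is subdense in $X$.
\end{lemma}
\begin{proof}
We use the following consequence of Lemma~\ref{lem:basis}. Let $(\phi_p,v_p)_p$ be a basis of a point $x$, and let $\mu$ be an ultrafilter containing all principal down-sets. Then any $\mu$-family of points $y_p$ with elements $w_p\in y_p(\phi_p)$ determines an ultra-arrow $r\colon x\ult(y_p)_{p\to\mu}$ with
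\begin{equation}\label{eq:realize}
r(v_p)=\big(y_q(d_{qp})(w_q)\big)_{q\to\mu}\quad\text{for all }p.
\end{equation}

Let $z\in X$, $\phi\in\mathcal S$ and $v\in z(\phi)$. We first find $x\in X_0$, $w\in x(\phi)$ and $\sigma\colon x\ult(z)_{j\to\nu}$ such that $\sigma(w)$ is constant at $v$. Let $\psi$ be the union of all subobjects $\chi\subseteq\phi$ with $v\notin z(\chi)$. Then $v\notin z(\psi)$, so there are $x\in X_0$ and $w\in x(\phi)\setminus x(\psi)$. Take a basis $(\chi_j,u_j)_j$ of $x$. For $j$ below some $j_0$, there are compatible arrows $f_j\colon\chi_j\to\phi$ with $x(f_j)(u_j)=w$. The image of $f_j$ is not contained in $\psi$, so $v=z(f_j)(v_j')$ for some $v_j'\in z(\chi_j)$. The elements $v'_j$ determine $\sigma$ by~\eqref{eq:realize}, and $\sigma(w)$ is constant at $v$ by naturality.

Now apply this to each member $(\phi_p,v_p)$ of a basis of $z$, obtaining $x_p$, $w_p$ and $\sigma_p$. The elements $w_p$ determine $\rho\colon z\ult(x_p)_{p\to\mu}$. The composite $(\sigma_q)_q\cdot\rho$ sends each $v_p$ to the constant family at $v_p$. It therefore equals $\delta$, by Lemma~\ref{lem:basis}.
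\end{proof}

\begin{proposition}\label{prop:necessary}
If $X$ admits a fully faithful continuous map to $\pt(\Ec)$, then $X$ is taut, inductive and small-generated.
\end{proposition}
\begin{proof}
We regard the points of $X$ as points of $\Ec$. Let $Y$ be a small subspace, and write $\sem\phi=(y(\phi))_{y\in Y}\in\Set^Y$. For $x\in Y$ with basis $(\phi_p,v_p)_p$, Lemma~\ref{lem:basis} gives an isomorphism of ultramodules
\begin{equation}\label{eq:limit}
H^Y_x\cong\lim_p\wh{\sem{\phi_p}}.
\end{equation}
By Theorem~\ref{thm:prodiscrete}, $X$ is taut, inductive, and satisfies (G1). There is only a set of pairs $\psi\subseteq\phi$ with $\phi\in\mathcal S$. So some set $X_0\subseteq X$ satisfies the hypothesis of Lemma~\ref{lem:subdense}, which gives (G2).
\end{proof}

\begin{proposition}\label{prop:ff}
If $X$ is taut, inductive and small-generated, then $\eta\colon X\to\pt(\Sh(X))$ is fully faithful.
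\end{proposition}
\begin{proof}
Fix a point $x$ and an ultrafamily $y=(y_i)_{i\to\mu}$. By Proposition~\ref{prop:restrict}, we may replace $X$ by a small subdense subspace containing $x$ and the $y_i$. So assume that $X$ is small.

Let $\ev_y\colon\Set^X\to\Set$ be the functor $A\mapsto\wh A(y)$, so that $\prod_{i\to\mu}\eta(y_i)=\ev_y\circ U$. The adjunction $U\dashv G$ gives a bijection
\[
\Nat(\eta(x),\ \ev_y\circ U)\cong\Nat(\eta(x)\circ G,\ \ev_y),\qquad\alpha\mapsto\ev_y\epsilon\circ\alpha G.
\]
By~\eqref{eq:counit}, it sends $\eta(r)$ to the transformation $a\mapsto a(r)$.

By Theorem~\ref{thm:prodiscrete}, we can write $H_x=\lim_p\wh{A_p}$. Then $\eta(x)\circ G\cong\colim_p\Hom(A_p,-)$ by Proposition~\ref{prop:presentation}(2). The Yoneda lemma now gives
\[
\Nat(\eta(x)\circ G,\ \ev_y)\cong\lim_p\wh{A_p}(y)=H_x(y),
\]
and this bijection sends the transformation $a\mapsto a(r)$ to $r$. So $r\mapsto\eta(r)$ is bijective.
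\end{proof}

The same tools reprove the main theorem of~\cite{gmt,saadia,hamad}.

\begin{proposition}\label{prop:reconstruction}
If $X$ is a separating set of points of $\Ec$, then evaluation $\Ec\to\Sh(X)$ is an equivalence.
\end{proposition}
\begin{proof}
The functor $\sem-\colon\Ec\to\Set^X$ is conservative, preserves finite limits, and has a right adjoint $R$. For $A\in\Set^X$ and $x\in X$, the canonical map $x(RA)\to G(A)(x)$ is the composite
\[
x(RA)\cong\colim_p\Ec(\phi_p,RA)\cong\colim_p\Hom(\sem{\phi_p},A)\to\Hom(H_x,\wh A).
\]
It is bijective by~\eqref{eq:limit} and Proposition~\ref{prop:presentation}(2). Conclude by Lemma~\ref{lem:beck}.
\end{proof}

\subsection{Essential surjectivity}

\begin{proposition}\label{prop:split}
For every topos $\Ec$, all ultra-idempotents in $\pt(\Ec)$ split.
\end{proposition}
\begin{proof}
Let $e$ be an ultra-idempotent on $(x_p)_{p\to\mu}$, and put $M=\prod_{p\to\mu}x_p$. Let $\rho\colon z\hookrightarrow M$ be the equalizer of the two natural transformations $M\rightrightarrows\prod_{p\to\mu}M^{\nu_p}$ given by $e$ and by the diagonal. The functor $z$ preserves finite limits, since ultraproducts do.

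The idempotence equation says that $e_p\colon x_p\to M^{\nu_p}$ factors as $\rho^{\nu_p}\circ\sigma_p$ for some $\sigma_p\colon x_p\to z^{\nu_p}$, eventually in $p$. For $a\in z(\phi)$, the definition of $z$ says that $\sigma_p(a_p)$ is constant at $a$, eventually in $p$. So $(z,\rho,(\sigma_p))$ is a splitting, provided that $z$ is a point.

Let $(f_k\colon\phi_k\to\phi)_k$ be a small jointly epimorphic family, and let $a\in z(\phi)$. Fix $p$ such that $\sigma_p(a_p)$ is constant at $a$. Since $x_p$ is a point, $a_p=x_p(f_k)(b)$ for some $k$ and $b$. By naturality, $z(f_k)^{\nu_p}$ sends $\sigma_p(b)$ to the constant family at $a$. So $a$ lies in the image of $z(f_k)$.

Thus $z$ preserves finite limits and small jointly epimorphic families. It therefore preserves epimorphisms and small coproducts, and is a point.
\end{proof}

\begin{lemma}\label{lem:allpoints}
Let $X$ be taut, inductive and small-generated. Every point of $\Sh(X)$ splits $\eta(e)$ for some ultra-idempotent $e$ in $X$, and any two splittings of $\eta(e)$ are isomorphic.
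\end{lemma}
\begin{proof}
The image of $\eta$ is separating. By Lemma~\ref{lem:subdense}, every point is therefore a retract of an ultrafamily $(\eta(x_p))_p$. The associated ultra-idempotent comes from $X$, because $\eta$ is fully faithful. By Lemma~\ref{lem:fix}, every splitting of $\eta(e)$ is isomorphic to the functor $F\mapsto\Fix_e(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
By Propositions~\ref{prop:necessary} and~\ref{prop:split}, $\pt(\Ec)$ is sober. An equivalence $X\to\pt(\Ec)$ is fully faithful and surjective up to isomorphism, so splittings can be transported to $X$, and $X$ is sober too.

Conversely, let $X$ be sober. By Lemma~\ref{lem:allpoints}, each point $z$ of $\Sh(X)$ splits some $\eta(e)$. If $x_z$ splits $e$ in $X$, then $\eta(x_z)$ also splits $\eta(e)$, so $z\cong\eta(x_z)$. Choose such isomorphisms. Conjugating ultra-arrows by them, and using that $\eta$ is fully faithful, extends $z\mapsto x_z$ to a continuous map that is a pseudo-inverse of $\eta$.
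\end{proof}

\section{Conclusion}\label{sec:conclusion}

We can now state the duality with both of its sides described on their own terms.

\begin{corollary}\label{cor:duality}
The 2-functors $\pt$ and $\Sh$ form a biequivalence between toposes with enough points and sober ultraconvergence spaces. Moreover, the spaces given by a set-indexed separating family of points of a topos, that is, by a bounded ionad, are up to isomorphism exactly the small spaces that are taut, inductive and small-generated.
\end{corollary}
\begin{proof}
On toposes with enough points, $\pt$ is locally an equivalence and $\Sh(\pt(\Ec))\simeq\Ec$~\cite[\S6]{gmt}. Its essential image consists of the sober spaces, by parts (1) and (3) of Theorem~\ref{thm:main}. The second statement follows from parts (1) and (2).
\end{proof}

\begin{remark}
Suppose that $X$ is small and has at most one ultra-arrow of each type. Then $X$ is trivially inductive. It is also small-generated: by Lemma~\ref{lem:uf}(1), one generator for each ultrafilter on $X$ that occurs as the image of a target suffices. Only tautness remains, and this is the condition that singles out topological spaces in the form of Barr's theorem given in~\cite[\S3.2]{gmt}.
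\end{remark}

We next construct the soberification directly, as a Karoubi envelope.

\begin{constr}
Let $X$ be taut, inductive and small-generated, for example any class of points of a topos. The points of $\Idem(X)$ are the ultra-idempotents of $X$. Let $e$ be an ultra-idempotent on $(x_p)_{p\to\mu}$, and let $(e^i)_{i\to\lambda}$ be ultra-idempotents on families $(x^i_q)_{q\to\mu_i}$. An ultra-arrow $e\ult(e^i)_{i\to\lambda}$ is a $\mu$-family of ultra-arrows
\[
t_p\colon x_p\ult(x^i_q)_{j\to\nu_p;\,i\to\lambda;\,q\to\mu_i}
\]
of $X$ such that, eventually in $p$,
\begin{align*}
(e^i_q)_{j,i,q}\cdot t_p&=t_p[\pi_1],&\pi_1(j,i,q,j',q')&=(j,i,q'),\\
(t_{p'})_{j,p'}\cdot e_p&=t_p[\pi_2],&\pi_2(j,p',j',i,q)&=(j,i,q).
\end{align*}
The identity of $e$ is $(e_p)_p$, and reindexing acts on the index $i$. The composite of $(t_p)_p$ with ultra-arrows $(s^i_q)_q\colon e^i\ult(e^{i,k})_k$ is the unique family $(w_p)_p$ such that
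\[
(s^i_q)_{j,i,q}\cdot t_p=w_p[\pi_3],\qquad\pi_3(j,i,q,j',k,q')=(j,i,k,q').
\]
\end{constr}

\begin{corollary}\label{cor:soberification}
These operations make $\Idem(X)$ an ultraconvergence space, equivalent to $\pt(\Sh(X))$.
\end{corollary}
\begin{proof}
Identify ultra-arrows of $X$ with their images under $\eta$, and choose splittings $(z,\rho,(\sigma_p))$ and $(z_i,\rho^i,(\sigma^i_q))$ of $e$ and $e^i$ in $\pt(\Sh(X))$. Put $Z=\prod_{i\to\lambda}z_i$. By Lemma~\ref{lem:fix}, the first equation says that $t_p$ factors through $Z^{\nu_p}$. Write $T=\prod_pt_p$, and let $D\colon Z\to\prod_pZ^{\nu_p}$ be the diagonal, which is monic. The second equation then reads
\[
(T\rho)^{\nu_p}\circ\sigma_p=D^{\nu_p}\circ t_p.
\]

Given $t\colon z\to Z$, put $t_p=t^{\nu_p}\circ\sigma_p$. Then $T\rho=Dt$. So both equations hold, and $(t_p)_p$ determines $t$.

Conversely, suppose that $(t_p)_p$ satisfies the equations. For $v\in z(F)$, evaluate the second one at $\rho(v)_p$, for a $p$ such that $\sigma_p(\rho(v)_p)$ is constant at $v$. This shows that $T\rho(v)$ lies in the image of $D$. Hence $T\rho=Dt$ for a natural transformation $t$. Canceling $D^{\nu_p}$ gives $t_p=t^{\nu_p}\circ\sigma_p$.

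So ultra-arrows $e\ult(e^i)_i$ correspond bijectively to ultra-arrows $z\ult(z_i)_i$. This bijection matches identities and reindexings. It matches composites because $(\sigma^i_q)_q\cdot\rho^i=\delta$ and reindexing is injective. Finally, every point of $\Sh(X)$ is isomorphic to a chosen splitting, by Lemma~\ref{lem:allpoints}.
\end{proof}

\begin{example}\label{ex:independence}
Each of the five conditions in the definition of sobriety can fail while the other four hold.

An ultramodule $P$ over a singleton defines a space $X_P$ with two points $x,y$. Its ultra-arrows $x\ult(y)_{i\to\mu}$ are the elements of $P(\mu)$, and its only other ultra-arrows are the $\delta_\mu$ at $x$ and at $y$. Composition with these is given by sums and by reindexing, respectively. The space $X_P$ satisfies (G2), and its ultra-idempotents split, since they consist of diagonals. It is taut, is inductive, or satisfies (G1) exactly when $P$ has the corresponding property.

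\begin{enumerate}
\item \emph{Tautness.} Let $P(\mu)$ be a singleton if $\mu$ is non-principal, and empty otherwise. This is inductive and has a single generator, but descent fails along $\mu\to1$.

\item \emph{Induction.} Let $P(\mu)=[0,1]$, with trivial reindexing and with sums given by limits. The space $X_P$ is an example from~\cite[\S1]{sy}. The ultramodule $P$ is taut and is generated by $P(1)$. For $\mu$ non-principal on $\N$, the hypersequence
\[
f(h,n)=\lim_{k\to\kappa}\ \min\Big(1,\frac{n(k)}{h(k)+1}\Big)
\]
is invariant under $n\mapsto n+1$. Yet $f(\id,0)=0$ and $f(\id,(i+1)_i)=1$.

\item \emph{(G1).} Let $P(\mu)$ consist of the $\mu$-families of pairs $(\gamma_i,\alpha_i)$, where $\gamma_i$ is an infinite regular cardinal and $\alpha_i<\gamma_i$, such that $\alpha_i>b(\gamma_i)$ eventually for every function $b$ with $b(\gamma)<\gamma$. This condition is preserved by sums, and is preserved and reflected by reindexing. Taking $b(\gamma)=\sup\{\alpha_i\mid\gamma_i=\gamma\}$ for $\gamma>|I|$ shows that $\gamma_i\le|I|$ eventually. So $P(\mu)$ is a set, and each instance of tautness or induction takes place inside a discrete ultramodule, where it holds. For every infinite regular $\gamma$, a uniform ultrafilter on $\gamma$ gives an element $(\gamma,\alpha)_\alpha$ of $P$. A set of generators involves only a set of cardinals, so $P$ is not small-generated.

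\item \emph{(G2).} Take a proper class whose only ultra-arrows are the diagonals.

\item \emph{Splitting.} Take $\N$ with the cofinite topology. A non-principal ultrafilter converges to every point, and so defines an ultra-idempotent. Since the space is $T_1$, a splitting would force the ultrafilter to be principal.
\end{enumerate}
\end{example}

\begin{remark}
Theorem~\ref{thm:main} describes the image of $\pt$ on all toposes. We have not found a further condition on points and ultra-arrows that singles out the \emph{coherent} toposes among them. Such a condition would have to distinguish spectral spaces from stably compact ones, and it would complete Makkai's original duality in the same way.
\end{remark}

\end{document}
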